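\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Cov}{\mathcal C}
\newcommand{\En}{\mathcal E}
\newcommand{\Good}{\mathcal G}
\newcommand{\OV}{\mathcal V}
\newcommand{\Gen}{\mathcal L}
\newcommand{\tmix}{t_{\operatorname{mix}}}
\newcommand{\NUTS}{\mathrm{NUTS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\TV}{TV}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Accelerated Mixing of the No-U-turn Sampler in Log-concave Distributions}
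\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The No-U-turn Sampler (NUTS) chooses the integration time of Hamiltonian Monte Carlo automatically. That its choice can be long enough for the diffusive-to-ballistic speed-up has been shown in special Gaussian targets. We establish this for general log-concave targets in high dimension, under a condition on the covariance matrix alone. Combining a virial inequality with the solution of Bourgain's slicing problem, we prove that no U-turn occurs before a time proportional to any fixed quantile, below the median, of the target's principal standard deviations. In an isotropic log-concave distribution, leapfrog NUTS consequently mixes to accuracy $\eps$ from an $M$-warm start in $O(\log(M/\eps))$ transitions. The bound depends on neither the dimension nor the condition number $\kappa$, and holds as long as $M$, $1/\eps$ and $\kappa$ are subexponential in the dimension. For suitable step size and maximal depth, the number of gradient evaluations grows like $\kappa^{1/2}$, with no assumption on third derivatives.
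\end{abstract}

\section{Introduction}

Much of Bayesian computation consists in sampling a distribution $\mu(dx)\propto e^{-U(x)}dx$ on a space $\R^d$ of high dimension. The task is hard when the potential $U$ is stiff in some places or directions and flat in others. Stiffness dictates small steps, and many small steps are needed to cross the flat parts.

Momentum reduces this cost. Let $m>0$ be the optimal constant in the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\Var_\mu(f)\ \le\ \frac1m\int|\nabla f|^2\,d\mu\;.
\end{equation}
The overdamped Langevin diffusion relaxes in time $m^{-1}$. Randomized Hamiltonian Monte Carlo (HMC) follows the flow
\begin{equation}\label{eq:flow}
\dot X_t=V_t\;,\qquad \dot V_t=-\nabla U(X_t)
\end{equation}
and redraws the velocity at random times. For convex $U$ it relaxes in time $m^{-1/2}$, provided the flow runs for a \emph{critical} time of order $m^{-1/2}$ between refreshments \cite{LW,EL}. This diffusive-to-ballistic speed-up has recently been extended to Metropolis-adjusted discretizations that are tuned with knowledge of $m$ \cite{BR,Obe26}.

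In practice, the integration time is usually left to the No-U-turn Sampler (NUTS) of Hoffman and Gelman \cite{HG}, which extends an orbit until it starts to turn back. Oberd\"orster \cite{Obe25} asked whether NUTS attains the speed-up. For Gaussians with two scales, he showed that the answer depends on how many directions are stiff. If there are too many, their oscillation can trigger a U-turn long before the flat directions have been crossed.

For a Gaussian, this obstruction disappears after a linear change of variables that makes the covariance the identity, and implementations of NUTS offer to learn such a change during warm-up. Other targets can remain arbitrarily ill-conditioned afterwards. A flat region enclosed by steep walls is an example, and in high dimension an orbit is in contact with the walls nearly all the time. This leads to the question we address:
\begin{quote}
\emph{Can nonlinear stiffness make NUTS stop prematurely, or does a well-conditioned covariance matrix suffice for acceleration?}
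\end{quote}

Earlier work leaves this open. Reversibility and ergodicity hold in great generality \cite{DGKSV,Gru}, but the mixing bounds of \cite{BRO,Obe25,Gru} concern Gaussians. The closest result beyond Gaussians is due to Balasubramanian \cite{Bal}. It treats strongly convex potentials with $\nabla^2U\le LI_d$ and Lipschitz Hessian, under a sign condition on the mean U-turn diagnostic that is verified for product targets and in a perturbative regime. For orbits of critical length, its bound is of order $\kappa^2$ transitions or more, where $\kappa=L/m$. For general targets, the mean diagnostic is shown there to be positive up to the short time $\pi/(2\sqrt L)$.

We show that, for log-concave targets in high dimension, the covariance suffices. Fix $\theta<1/2$ and let $\sigma$ be the $\theta$-quantile of the principal standard deviations of $\mu$. Theorem~\ref{thm:orbit} states that an equilibrium orbit with bounded energy error makes no U-turn before a time of order $\sigma$, except with exponentially small probability. This time does not depend on $L$. From it we deduce that leapfrog NUTS, with a step size that controls the energy error, mixes from an $M$-warm start in
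\[
O\Bigl(\frac1{m\sigma^2}\log\frac M\eps\Bigr)\ =\ O\Bigl(\frac{\sigma_{\max}^2}{\sigma^2}\log\frac M\eps\Bigr)
\]
transitions, where $\sigma_{\max}$ is the largest standard deviation. The second form uses the recent proof of the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{BKL,BK}. In isotropic targets the bound is $O(\log(M/\eps))$. With suitable step size and maximal depth, NUTS then needs $\widetilde O(\kappa^{1/2}d^{3/2})$ gradient evaluations, and $\widetilde O((\kappa+L_H)^{1/2}d^{1/4})$ if the Hessian is $L_H$-Lipschitz in the Frobenius norm. The results cover multinomial and biased progressive index selection, and require no non-resonance condition on the step size.

The approach of \cite{BRO,Obe25,Bal} is to prove that the U-turn diagnostic concentrates. Over critical times, a nonlinear flow may be chaotic, and we do not know whether concentration persists. We argue pathwise instead. The slicing theorem of Klartag and Lehec \cite{KL} yields a distant point of low potential that lies roughly in the direction of the initial velocity. By convexity, the orbit cannot quickly lose its velocity towards that point.

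Section~\ref{sec:NUTS} fixes the setting and defines the sampler. Section~\ref{sec:orbit} bounds the orbit length from below, and also shows that the phase boundary found in \cite{Obe25} governs the mean U-turn diagnostic of all log-concave targets. Section~\ref{sec:mixing} proves the mixing guarantees. The main results are Theorems~\ref{thm:orbit} and~\ref{thm:mixing} and Corollary~\ref{cor:iso}; their limitations are listed after the corollary.

\section{The No-U-turn Sampler}\label{sec:NUTS}

We first describe the targets and leapfrog flow, and then the transitions of NUTS. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless a dependence is stated.

\subsection{Log-concave Target Distributions}

Throughout, $\mu\propto e^{-U}$ is a probability measure with
\[
U\in C^2(\R^d)\quad\text{and}\quad 0\le\nabla^2U\le LI_d\;.
\]
Without loss of generality, $\mu$ is centered and $\min U=0$. If $U\in C^3$, let $L_H\in[0,\infty]$ be the Lipschitz constant of $\nabla^2U$ in the Frobenius norm $|\cdot|_F$; otherwise set $L_H=\infty$. Let $\sigma_1^2\le\dots\le\sigma_d^2$ be the eigenvalues of the covariance matrix $\Cov$, and define
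\[
\sigma(\theta)\ =\ \sigma_{\lfloor\theta d\rfloor+1}\qquad\text{for $\theta\in[0,1)$.}
\]
The Cram\'er--Rao inequality and \eqref{eq:poincare} for linear functions give
\begin{equation}\label{eq:scales}
L^{-1}\ \le\ \sigma_1^2\ \le\ \sigma_d^2\ \le\ m^{-1}\;.
\end{equation}

We use two results from convex geometry. The slicing theorem \cite{KL}, which builds on \cite{Guan}, states that every log-concave probability density $\rho$ on $\R^d$ with covariance matrix $\Sigma$ satisfies
\begin{equation}\label{eq:slicing}
\sup\rho\ \le\ C^d(\det\Sigma)^{-1/2}\;.
\end{equation}
The KLS bound \cite{BKL,BK} states that every log-concave $\mu$ satisfies
\begin{equation}\label{eq:KLS}
m^{-1}\ \le\ C\sigma_d^2\;.
\end{equation}
Theorems~\ref{thm:orbit} and~\ref{thm:mixing} do not rely on \eqref{eq:KLS}. Where we do use it, the earlier bound $m^{-1}\le C\sigma_d^2\log d$ of \cite{Kla} can be substituted at a logarithmic loss.

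The target is concentrated on the convex body
\[
K\ =\ \{U\le4d\}\;.
\]
Indeed, if $x_*$ minimizes $U$, then $U(x)/2\ge U((x+x_*)/2)$. Hence $\int e^{U/2}d\mu\le2^d$, and
\begin{equation}\label{eq:K}
\mu(K^c)\ \le\ e^{-d}\;.
\end{equation}
The inequality $U(x-y)\le U(x)-y\cdot\nabla U(x)+L|y|^2/2$ implies both $|\nabla U|^2\le2LU$ and $\int e^{y\cdot\nabla U}d\mu\le e^{L|y|^2/2}$. Averaging the latter over a Gaussian $y$ gives
\begin{equation}\label{eq:subgauss}
\int e^{t|\nabla U|^2}d\mu\ \le\ (1-2tL)^{-d/2}\qquad\text{for $0\le t<1/(2L)$.}
\end{equation}

\subsection{Leapfrog Orbits and the U-turn Property}

Let $H(x,v)=U(x)+|v|^2/2$ and let $\gamma_d$ be the standard Gaussian measure. The leapfrog orbit $Z_n=(X_n,V_n)=\Phi_h^n(Z_0)$, $n\in\mathbb Z$, with step size $h>0$ is defined by
\begin{equation}\label{eq:leapfrog}
P_n=V_n-\tfrac h2\nabla U(X_n)\;,\quad X_{n+1}=X_n+hP_n\;,\quad V_{n+1}=P_n-\tfrac h2\nabla U(X_{n+1})\;.
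\end{equation}
Under $\Prob$ we always take $Z_0\sim\mu\otimes\gamma_d$. Events concerning the orbit are identified with sets of initial points. We write
\[
\En_n(\Delta)\ =\ \bigl\{|H(Z_i)-H(Z_0)|\le\Delta\text{ for all }0\le i\le n\bigr\}\;.
\]
Since $\Phi_h$ preserves volume,
\begin{equation}\label{eq:cov}
\E F(Z_n)\ =\ \E\bigl[F(Z_0)\,e^{H(Z_0)-H(Z_{-n})}\bigr]
\end{equation}
for bounded $F$ and $n\in\mathbb Z$. In particular, for measurable $A\subset\R^{2d}$,
\begin{equation}\label{eq:cov2}
\Prob\bigl(Z_n\in A,\ |H(Z_n)-H(Z_0)|\le1\bigr)\ \le\ e\,\Prob(Z_0\in A)\;.
\end{equation}

An index orbit is an interval $\{i,\dots,j\}\subset\mathbb Z$. It has the \emph{U-turn property} if
\[
\min\bigl(V_i\cdot(X_j-X_i),\,V_j\cdot(X_j-X_i)\bigr)\ <\ 0\;.
\]
If its size is a power of two, its \emph{dyadic blocks} are the interval itself and the intervals obtained from it by repeated halving.

\subsection{The Transitions of the Sampler}

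The parameters of NUTS are $h$ and a maximal depth $k_{\max}\in\mathbb N$. From the state $X_0$, it draws $V_0\sim\gamma_d$ and sets $I_0=\{0\}$. Given $I_j$, a fair coin chooses an extension $I_j'$ from $I_j-2^j$ and $I_j+2^j$, and $I_{j+1}=I_j\cup I_j'$.
\begin{itemize}
\item If a dyadic block of $I_j'$ has the U-turn property, the final orbit is $I_j$.
\item Otherwise, if $I_{j+1}$ has the U-turn property or $j+1=k_{\max}$, the final orbit is $I_{j+1}$.
\item Otherwise, the construction continues from $I_{j+1}$.
\end{itemize}
The next state is $X_\iota$ for an index $\iota$ in the final orbit. Let $\omega_i=e^{-H(Z_i)}$ and $\omega(I)=\sum_{i\in I}\omega_i$. Two rules for choosing $\iota$ are in use \cite{Bet,Gru}.
\begin{itemize}
\item \emph{Multinomial selection} draws $\iota$ from the final orbit with probabilities proportional to $\omega_i$.
\item \emph{Biased progressive selection} starts from $\iota=0$. Whenever an extension $I_j'$ is included in the orbit, it replaces $\iota$, with probability $\min(1,\omega(I_j')/\omega(I_j))$, by a draw from $I_j'$ with probabilities proportional to $\omega_i$.
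\end{itemize}
We write $\pi_{\NUTS}$ for the transition kernel under either rule.

\section{Persistence of Direction and Orbit Selection}\label{sec:orbit}

NUTS can only accelerate if its orbits are long. In \S\ref{sec:noUturn}, we derive a lower bound on their length from a geometric lemma, which is proved in \S\ref{sec:sight}. In \S\ref{sec:phase}, we relate the result to the accelerated phase of two-scale Gaussians.

\subsection{Absence of Premature U-turns}\label{sec:noUturn}

\begin{theorem}\label{thm:orbit}
Let $\theta\in[0,1/2)$. There exist $b\in(0,1]$ and $c,C>0$, depending only on $\theta$, such that the following holds whenever $h^2L\le c$ and $1\le n\le b\,\sigma(\theta)/h$. On $\En_n(1)$, outside an event of probability at most $Cne^{-cd}$, the vectors $V_i$ and $P_i$, $0\le i\le n$, all make an angle less than $\pi/4$ with a common unit vector. In particular, no index orbit contained in $\{0,\dots,n\}$ has the U-turn property.
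\end{theorem}

The smoothness constant enters only through the restriction on the step size. The time $b\,\sigma(\theta)$ is determined by the covariance matrix, and up to $\theta d$ of its eigenvalues may be arbitrarily small.

The mechanism is easiest to see for the exact flow \eqref{eq:flow}. For $z\in K$, convexity gives
\begin{equation}\label{eq:convex}
\nabla U(x)\cdot(z-x)\ \le\ U(z)-U(x)\ \le\ 4d\qquad\text{for all $x\in\R^d$,}
\end{equation}
and hence the virial inequality
\begin{equation}\label{eq:virial}
\frac d{dt}\bigl[V_t\cdot(z-X_t)\bigr]\ \ge\ -4d-|V_t|^2\;.
\end{equation}
The right hand side is of order $d$, however large the force is. If $z$ is at distance $\sigma\sqrt d$ and the velocity towards it is of order $\sqrt d$, losing that velocity takes a time of order $\sigma$. The next lemma supplies such a point.

\begin{lemma}\label{lem:sight}
Let $\theta\in[0,1)$ and $0<\eta<1-\theta$. There exist $c_1,c,C>0$, depending only on $\theta$ and $\eta$, such that the following holds with probability at least $1-Ce^{-cd}$. The point $X_0$ lies in $K$, and there is $z\in K$ with
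\[
|z-X_0|\ \ge\ c_1\sigma(\theta)\sqrt d\qquad\text{and}\qquad V_0\cdot\frac{z-X_0}{|z-X_0|}\ \ge\ \sqrt{(1-\theta-\eta)d}\;.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
As $\theta<1/2$, we can fix $\eta>0$ so small that
\begin{equation}\label{eq:eta}
\sqrt{1-\theta-\eta}-2\eta\ >\ \bigl(\sqrt{1+\eta}+\eta\bigr)/\sqrt2\;.
\end{equation}
We work on $\En_n(1)$. By Lemma~\ref{lem:sight}, \eqref{eq:cov2} and Gaussian concentration, after discarding an event of probability $Cne^{-cd}$, the conclusion of the lemma holds and $|V_i|^2\le(1+\eta)d$ for $0\le i\le n$. Then $U(X_i)\le H(Z_0)+1\le6d$, so $|\nabla U(X_i)|^2\le12Ld$. If $h^2L\le\eta^2/3$, it follows that
\begin{equation}\label{eq:speeds}
|P_i-V_i|\le\eta\sqrt d\qquad\text{and}\qquad|V_i|,\,|P_i|\ \le\ \bigl(\sqrt{1+\eta}+\eta\bigr)\sqrt d\ \le\ 2\sqrt d\;.
\end{equation}

Let $\psi_i=V_i\cdot(z-X_i)$. From \eqref{eq:leapfrog} and \eqref{eq:convex} we obtain a discrete version of \eqref{eq:virial},
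\[
\psi_{i+1}-\psi_i\ =\ -h|P_i|^2-\frac h2\sum_{l\in\{i,i+1\}}\nabla U(X_l)\cdot(z-X_l)\ \ge\ -8hd\;.
\]
Since $|V_i\cdot(X_i-X_0)|\le4ihd$, this gives
\[
V_i\cdot(z-X_0)\ \ge\ V_0\cdot(z-X_0)-12\,ihd\;.
\]
Set $u=(z-X_0)/|z-X_0|$ and $b=\min(1,c_1\eta/12)$. Dividing by $|z-X_0|$ and using \eqref{eq:speeds}, we find
\[
\min(V_i\cdot u,\,P_i\cdot u)\ \ge\ \bigl(\sqrt{1-\theta-\eta}-2\eta\bigr)\sqrt d\qquad\text{for $0\le i\le n$.}
\]
By \eqref{eq:eta} and \eqref{eq:speeds}, each of these vectors makes an angle less than $\pi/4$ with $u$. Any two of them therefore have a positive scalar product. As $X_j-X_i=h\sum_{i\le l<j}P_l$, there is no U-turn.
\end{proof}

\subsection{Lines of Sight in Log-concave Distributions}\label{sec:sight}

We take for $z$ the projection of $X_0+RV_0$ onto $K$, where $R$ is a small multiple of $\sigma(\theta)$. The loss caused by projecting is controlled by the number of directions in which the projection contracts. If this number were large with appreciable probability, the neighborhoods of $K$ would grow faster in volume than \eqref{eq:slicing} permits.

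\begin{proof}[Proof of Lemma~\ref{lem:sight}]
Write $\sigma=\sigma(\theta)$ and $\eta_0=\eta/8$. Let $R=\sigma/\lambda$, with $\lambda\ge1$ chosen below, and let $Y=X_0+RV_0$.

\emph{Step 1: Volume of a neighborhood of $K$.}
This is the standard covering argument for $M$-ellipsoids, see \cite{BGVV}. The ellipsoid
\[
B\ =\ \bigl\{y:\ y\cdot(\Cov+\sigma^2I_d)^{-1}y\le4d\bigr\}
\]
contains the centered ball of radius $2\sigma\sqrt d$, and $\mu(B)\ge3/4$ by Markov's inequality. By \eqref{eq:K}, $\mu(K\cap B)\ge1/4$. Since $0\le U\le4d$ on $K$, we get $\vol K\le4e^{4d}\vol(K\cap B)$.

Take a maximal family of points $x_i\in K$ for which the sets $x_i+B$ are disjoint. The sets $x_i+(K\cap B)$ are disjoint subsets of $K+K=2K$, so there are at most $2^d\cdot4e^{4d}$ points. By maximality, the sets $x_i+3B$ cover $K+B$. Therefore
\begin{equation}\label{eq:vol}
\vol(K+B)\ \le\ C^d\det(\Cov+\sigma^2I_d)^{1/2}\;.
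\end{equation}

\emph{Step 2: The projection contracts few directions.}
The map $G(y)=y-\proj_K(y)$ is $1$-Lipschitz and is the gradient of the convex function $\dist(y,K)^2/2$. Almost everywhere, $\nabla G$ exists and is symmetric with eigenvalues in $[0,1]$. Let $q=\tr\nabla G$ and
\[
S\ =\ \bigl\{y:\ q(y)\ge(\theta+\eta_0)d,\ \dist(y,K)\le2R\sqrt d\bigr\}\;.
\]
The Lipschitz map $y\mapsto y+(\lambda-1)G(y)$ is injective because $G$ is monotone, and it maps $S$ into $K+B$. As $1+(\lambda-1)t\ge\lambda^t$ for $t\in[0,1]$, its Jacobian determinant is at least $\lambda^{q}$. The area formula gives
\[
\vol S\ \le\ \lambda^{-(\theta+\eta_0)d}\vol(K+B)\;.
\]
The vector $Y$ is log-concave with covariance $\Cov+R^2I_d$. Hence \eqref{eq:slicing} and \eqref{eq:vol} yield
\[
\Prob(Y\in S)\ \le\ C^d\lambda^{-(\theta+\eta_0)d}\prod_{i=1}^d\Bigl(\frac{\sigma_i^2+\sigma^2}{\sigma_i^2+R^2}\Bigr)^{1/2}\ \le\ \bigl(\sqrt2\,C\lambda^{-\eta_0}\bigr)^d\;.
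\]
Here we used that the first $\lfloor\theta d\rfloor$ factors are at most $\lambda$ and the others at most $\sqrt2$. Fix $\lambda=\lambda(\eta)$ such that the right hand side is at most $e^{-d}$. If $X_0\in K$ and $|V_0|\le2\sqrt d$, then $\dist(Y,K)\le2R\sqrt d$. Thus
\begin{equation}\label{eq:q}
\Prob\bigl(q(Y)\ge(\theta+\eta_0)d\bigr)\ \le\ 3e^{-d/2}\;.
\end{equation}

\emph{Step 3: The distance from $Y$ to $K$.}
By \eqref{eq:q}, Markov's inequality and $q\le d$, all $x$ outside a set of $\mu$-measure $4\eta_0^{-1}e^{-d/2}$ satisfy $x\in K$ and $\E\,q(x+RV_0)\le(\theta+2\eta_0)d$. Fix such an $x$. The projection onto a convex set satisfies
\begin{equation}\label{eq:proj}
G(y)\cdot(\proj_K(y)-x)\ \ge\ 0\;,
\end{equation}
that is, $|G(y)|^2\le G(y)\cdot(y-x)$. Gaussian integration by parts then gives
\[
\E|G(x+RV_0)|^2\ \le\ R\,\E\bigl[G(x+RV_0)\cdot V_0\bigr]\ =\ R^2\,\E\,q(x+RV_0)\ \le\ (\theta+2\eta_0)R^2d\;.
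\]
The function $v\mapsto|G(x+Rv)|$ is $R$-Lipschitz, so it exceeds its mean by $\eta_0R\sqrt d$ with probability at most $e^{-\eta_0^2d/2}$. Altogether, with probability at least $1-Ce^{-cd}$,
\[
X_0\in K\;,\qquad|G(Y)|^2\le(\theta+7\eta_0)R^2d\;,\qquad|V_0|^2\ge(1-\eta_0)d\;.
\]

On this event, let $z=\proj_K(Y)$ and $\zeta=(z-X_0)/R$, so that $V_0-\zeta=G(Y)/R$. The triangle inequality gives $|\zeta|\ge(\sqrt{1-\eta_0}-\sqrt{\theta+7\eta_0})\sqrt d$, which is the first assertion. By \eqref{eq:proj}, $V_0\cdot\zeta\ge0$. The distance from $V_0$ to the line spanned by $\zeta$ is at most $|V_0-\zeta|$, and so
\[
\bigl(V_0\cdot\zeta/|\zeta|\bigr)^2\ \ge\ |V_0|^2-|V_0-\zeta|^2\ \ge\ (1-\theta-\eta)d\;.\qedhere
\]
\end{proof}

\subsection{The Accelerated Phase beyond Gaussian Distributions}\label{sec:phase}

In this subsection, $(X_t,V_t)$ is the exact flow \eqref{eq:flow} started in $\mu\otimes\gamma_d$. The mean U-turn diagnostic
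\[
\mathfrak u(t)\ =\ \E\bigl[V_0\cdot(X_t-X_0)\bigr]
\]
is the profile of \cite{Bal}. For Gaussians it equals $\sum_i\sigma_i\sin(t/\sigma_i)$, the uniform term of \cite{Obe25}. Write $\sinc t=\sin(t)/t$ and define $a\approx4.6$ by $\min\sinc=-1/a$. In Gaussians with two widely separated scales, $\mathfrak u$ becomes negative on the fast time scale once the fraction of stiff directions exceeds $a/(1+a)\approx0.82$ \cite{Obe25}. No log-concave target has a smaller threshold.

\begin{proposition}\label{prop:phase}
Let $0\le\theta<a/(1+a)$. There exist $c,C>0$, depending only on $\theta$, such that for $d\ge C$,
\[
\mathfrak u(t)\ \ge\ c\,td\qquad\text{for all $0\le t\le c\,\sigma(\theta)$.}
\]
\end{proposition}

\begin{proof}
As in \cite{Bal}, we use a spectral representation. By stationarity and Bochner's theorem, $\E[V_0\cdot V_t]=d\int\cos(st)\,\varrho(ds)$ for a probability measure $\varrho$ on $\R$. Integrating gives
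\[
\mathfrak u(t)=td\int\sinc(st)\,\varrho(ds)\;,\qquad\E|X_t-X_0|^2=t^2d\int\sinc^2(st/2)\,\varrho(ds)\;.
\]
Let $\eta>0$ be small. Suppose that the conclusion of Lemma~\ref{lem:sight} holds and $|V_0|\le2\sqrt d$. Conservation of energy gives $|V_t|^2\le12d$, and \eqref{eq:virial} then yields $V_t\cdot(z-X_0)\ge V_0\cdot(z-X_0)-28td$. For $T$ a sufficiently small multiple of $\sigma(\theta)$, it follows that $|X_T-X_0|^2\ge(1-\theta-2\eta)T^2d$. Hence, for large $d$,
\[
\int\sinc^2(sT/2)\,\varrho(ds)\ \ge\ 1-\theta-3\eta\;.
\]
The integrand is at most $\eta$ outside $J=\{|s|\le2/(T\sqrt\eta)\}$, so $\varrho(J)\ge1-\theta-4\eta$. For $0<t\le\eta T/2$ we have $\sinc(st)\ge1-\eta$ on $J$, and therefore
\[
\frac{\mathfrak u(t)}{td}\ \ge\ 1-\theta-5\eta-\frac{\theta+4\eta}a\;.
\]
This is positive for small $\eta$.
\end{proof}

\section{Mixing of NUTS in Log-concave Distributions}\label{sec:mixing}

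We now convert the lower bound on the orbit length into a bound on
\[
\tmix(\eps,\nu)\ =\ \inf\bigl\{n\ge0:\ \TV(\nu\pi_{\NUTS}^n,\mu)\le\eps\bigr\}\;.
\]
An initial distribution $\nu$ is $M$-warm if $\nu\le M\mu$.

\begin{theorem}\label{thm:mixing}
Let $\theta\in[0,1/2)$ and $\sigma=\sigma(\theta)$. There exist $c,C>0$, depending only on $\theta$, with the following property. Let $\nu$ be $M$-warm and $\eps\in(0,1/2)$. Suppose that $h2^{k_{\max}}\ge\sigma$ and that, for some $p\ge1$,
\begin{gather}
C\log\frac M{\eps h\sqrt m}\ \le\ p\ \le\ cd\;,\qquad p\,h^2L\sqrt d\ \le\ c\;,\label{eq:hyp1}\\
\Prob\bigl(\En_{\lfloor\sigma/h\rfloor}(c)\bigr)\ \ge\ 1-e^{-p}\;.\label{eq:hyp2}
\end{gather}
Then NUTS, with multinomial or biased progressive selection, satisfies
\[
\tmix(\eps,\nu)\ \le\ \frac C{m\sigma^2}\log\frac M\eps\;.
\]
\end{theorem}

Condition \eqref{eq:hyp2} asks that the step size control the energy error. Lemma~\ref{lem:energy} below gives explicit step sizes for which it holds. For targets that have been approximately whitened, this leads to the following statement.

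\begin{corollary}\label{cor:iso}
There exist absolute constants $c,C_1,C_2,C>0$ with the following property. Suppose $\frac12I_d\le\Cov\le I_d$. Let $\nu$ be $M$-warm, $\eps\in(0,1/2)$, $h\le1$ and $p=C_1\log(M/(\eps h))$. If $p\le cd$, $h2^{k_{\max}}\ge1$ and
\begin{equation}\label{eq:step}
h^{-1}\ \ge\ C_2\,p\,\min\bigl(L^{1/2}d^{3/2},\ Ld^{1/2},\ (L+L_H)^{1/2}d^{1/4}\bigr)\;,
\end{equation}
then $\tmix(\eps,\nu)\le C\log(M/\eps)$.
\end{corollary}

Let us spell out what this means for acceleration. Suppose that $\sigma(\theta)$ is comparable to $\sigma_d$ for some $\theta<1/2$. By \eqref{eq:KLS}, NUTS then mixes in $O(\log(M/\eps))$ transitions. If the maximal orbit length $h2^{k_{\max}}$ is of critical order, the total integration time is $O(m^{-1/2}\log(M/\eps))$, which matches critical Randomized HMC. Some condition on the covariance is needed for long orbits, by the Gaussian examples of \cite{Obe25}.

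In Corollary~\ref{cor:iso}, $\kappa$ is comparable to $L$. Taking $h$ as large and $k_{\max}$ as small as permitted, NUTS mixes with
\[
\widetilde O\Bigl(\min\bigl(\kappa^{1/2}d^{3/2},\ \kappa d^{1/2},\ (\kappa+L_H)^{1/2}d^{1/4}\bigr)\Bigr)
\]
gradient evaluations, where $\widetilde O$ hides powers of $\log(M\kappa d/\eps)$. The third term agrees with the bound of \cite{Obe26} for critically tuned Metropolis-adjusted kinetic Langevin in strongly log-concave targets. The first term needs no Lipschitz bound on the Hessian. Without such a bound, Metropolis-adjusted Randomized HMC with a prescribed step size can require order $\kappa^{2/3}$ gradients, up to logarithms, on anisotropic targets \cite{BR}.

The results have four limitations. They assume a warm start. They concern high dimension, since $M$, $1/\eps$ and $1/(h\sqrt m)$ may be at most $e^{cd}$, and the constants are not of practical size. The bounds on cost, unlike those on transitions, use the depth limit; NUTS can miss U-turns and run to that limit even in the standard Gaussian \cite{BRO}. Finally, for $1/2\le\theta<a/(1+a)$ we have only the statement on the mean in Proposition~\ref{prop:phase}.

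The rest of the section contains the proofs. In \S\ref{sec:red}, we bound the variance dissipated by NUTS from below by the variance along orbits of fixed length. In \S\ref{sec:prox} and \S\ref{sec:STP}, we show that the latter controls the variance under $\mu$. Energy errors are treated in \S\ref{sec:energy}, and \S\ref{sec:proof} concludes.

\subsection{Reduction of NUTS to Orbits of Fixed Length}\label{sec:red}

Given $N\in\mathbb N$, an event $\Good$ and a bounded function $f$, define $\OV(f)\ge0$ by
\begin{equation}\label{eq:V}
\OV(f)^2\ =\ \E\Bigl[\ind_\Good\,\frac1N\sum_{n=N}^{2N-1}\bigl(f(X_n)-\bar f\,\bigr)^2\Bigr]\;,\qquad\bar f=\frac1N\sum_{n=N}^{2N-1}f(X_n)\;.
\end{equation}
The next lemma requires no information on when NUTS eventually stops. Its proof uses the re-rooting symmetry behind reversibility \cite{HG,DGKSV}; see also the projection formula for multinomial NUTS in \cite{Bal}.

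\begin{lemma}\label{lem:red}
The kernel $\pi_{\NUTS}$ is reversible with respect to $\mu$. Let $N=2^j$ with $j<k_{\max}$, and let $\Good\subset\En_{3N}(1)$ be an event on which no index orbit in $\{0,\dots,3N\}$ has the U-turn property. Then, for bounded $f$,
\[
\Var_\mu(f)-\Var_\mu(\pi_{\NUTS}f)\ \ge\ c\,\OV(f)^2\;.
\]
\end{lemma}

\begin{proof}
Toss all $k_{\max}$ coins in advance, so that $I_0\subset\dots\subset I_{k_{\max}}$ are defined regardless of stopping. Then $A=-\min I_{k_{\max}}$ is uniform on $J=\{0,\dots,2^{k_{\max}}-1\}$ and determines the coins. Shift all indices by $A$, so that the orbit starts from $Z'=Z_{-A}$, the initial index is $A$ and the selected index is $A'=A+\iota$. By \eqref{eq:cov}, given $Z'$, the law of $A$ is proportional to the shifted weights $\omega_i=e^{-H(\Phi_h^iZ')}$.

Condition on $Z'$. The final orbit is the largest dyadic block of $J$ that contains $A$ and has no proper dyadic block with the U-turn property. These maximal blocks partition $J$. Let $i\ne i'$ lie in the same maximal block $I$. Up to the normalization $\omega(J)$, the probability that $(A,A')=(i,i')$ is
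\[
\frac{\omega_i\omega_{i'}}{\omega(I)}\qquad\text{or}\qquad\frac{\omega_i\omega_{i'}}{\max(\omega(S),\omega(S'))}\,\Pi
\]
under multinomial or biased progressive selection, respectively. Here $S,S'$ are the halves of the smallest dyadic block containing $i$ and $i'$. The factor $\Pi$ is the probability of no replacement at the later doublings, and depends only on $S\cup S'$. For $i,i'$ in different maximal blocks, the probability is zero.

Both expressions are symmetric, so $(A,A')$ is exchangeable given $Z'$. This proves reversibility. Write $[i]$ for the dyadic block of size $N$ containing $i$. The expressions also show that, given $Z'$, $A$ and $[A']\ne[A]$, the index $A'$ has law proportional to $\omega$ on $[A']$. Let $\Var_S$ be the variance of the values of $f$ along a block $S$ under its normalized weights. The law of total variance and exchangeability give
\begin{align*}
\Var_\mu(f)-\Var_\mu(\pi_{\NUTS}f)\ &=\ \E\Var\bigl(f(X_\iota)\mid X_0\bigr)\\
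&\ge\ \E\bigl[\ind_{[A']\ne[A]}\Var_{[A']}\bigr]\ =\ \E\bigl[\ind_{[A']\ne[A]}\Var_{[A]}\bigr]\;.
\end{align*}

In the original indexing, the last term is $\E[\ind_{\iota\notin I_j}\Var_{I_j}]$. Condition on the coins and let $l=N-\min I_j\in[N,2N)$. Suppose $Z_{-l}\in\Good$. Then the final orbit contains $I_{j+1}$, and the weights on $I_{j+1}$ differ by factors of at most $e^2$. Under either rule, $\iota\notin I_j$ thus has conditional probability at least $1/(1+e^2)$. Moreover, $\Var_{I_j}$ is at least $e^{-2}$ times the variance under uniform weights. By \eqref{eq:cov}, changing variables from $Z_0$ to $Z_{-l}$ costs at most a further factor $e$, and it turns $I_j$ into $\{N,\dots,2N-1\}$.
\end{proof}

\subsection{Comparison of a Leapfrog Step with the Proximal Sampler}\label{sec:prox}

The position $X_1$ is not distributed according to $\mu$. We therefore compare $(X_0,X_1)$ with a stationary step of the proximal sampler \cite{LST21}, using a Gaussian approximation in the spirit of \cite{FYC}.

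For $s>0$, let $X\sim\mu$ and $\xi\sim\gamma_d$ be independent and $W=X+\sqrt s\,\xi$. Given $(X,W)$, let $X'$ be a fresh draw from the conditional law of $X$ given $W$, and let $Y,Y'$ be independent draws from
\[
\mathsf n\ =\ \mathcal N\bigl(W-s\nabla U(X),\,sI_d\bigr)\;.
\]
Denote the laws of $(X,X')$, $(X,Y)$ and $(Y,Y')$ by $Q^P_s$, $Q^E_s$ and $Q^G_s$. We can write $Y=X-s\nabla U(X)+\sqrt{2s}\,\xi'$ with $\xi'\sim\gamma_d$ independent of $X$. In particular,
\[
(X_0,X_1)\sim Q^E_{s_0}\qquad\text{for $s_0=h^2/2$.}
\]
The conditional law of $X$ given $W$ is $s^{-1}$-strongly log-concave. Its Poincar\'e inequality gives
\begin{equation}\label{eq:proxP}
\int|\varphi(y)-\varphi(x)|^2\,dQ^P_s\ =\ 2\,\E\Var\bigl(\varphi(X)\mid W\bigr)\ \le\ 2s\int|\nabla\varphi|^2d\mu\;.
\end{equation}
The middle term is non-decreasing in $s$, since increasing $s$ amounts to adding independent noise to $W$.

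We also use the Maurey--Pisier inequality \cite{Pis}: for a $C^1$ map $F:\R^d\to\R^k$, convex $\Psi\ge0$ and independent $\xi,\tilde\xi\sim\gamma_d$,
\begin{equation}\label{eq:pisier}
\E\,\Psi\bigl(F(\xi)-F(\tilde\xi)\bigr)\ \le\ \E\,\Psi\bigl(\tfrac\pi2\nabla F(\xi)\,\tilde\xi\bigr)\;.
\end{equation}

\begin{lemma}\label{lem:prox}
There is an absolute constant $c_0\in(0,1)$ such that, if $p\ge1$ and $psL\sqrt d\le c_0$, then for all measurable $F:\R^{2d}\to[0,1]$,
\[
Q^E_sF\le C\bigl(Q^P_sF+e^{-p}\bigr)\qquad\text{and}\qquad Q^P_sF\le C\bigl(\min(Q^E_sF,\,Q^G_sF)+e^{-p}\bigr)\;.
\]
\end{lemma}

\begin{proof}
Given $(X,W)$, the law of $X'$ has density $\rho=e^{-\bar U}/\mathsf n(e^{-\bar U})$ with respect to $\mathsf n$, where $\bar U(y)=U(y)-y\cdot\nabla U(X)$. By Jensen's inequality, both $\mathsf n(\rho^p)$ and $\mathsf n(\rho^{-p})$ are at most $\mathsf n(e^{p\bar U})\,\mathsf n(e^{-p\bar U})$. We have $|\nabla\bar U(y)|\le L|y-X|$ and $|Y-X|^2\le2s^2|\nabla U(X)|^2+4s|\xi'|^2$. Thus \eqref{eq:pisier} and \eqref{eq:subgauss} give
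\[
\E\,\rho(Y)^{\pm p}\ \le\ \E\,e^{2p^2sL^2|Y-X|^2}\ \le\ (1-8p^2s^3L^3)^{-d/2}(1-16p^2s^2L^2)^{-d/2}\ \le\ 2
\]
for small $c_0$. Hence $\Prob(\rho(Y)<1/e)\le2e^{-p}$ and $\E[\rho(Y)\ind_{\rho(Y)>e}]\le2e^{1-p}$. The claims follow from
\[
Q^P_sF\ =\ \E\bigl[\rho(Y)F(X,Y)\bigr]\ =\ \E\bigl[\rho(Y)\rho(Y')F(Y,Y')\bigr]\;.\qedhere
\]
\end{proof}

\subsection{A Space-time Poincar\'e Inequality for Leapfrog Flow}\label{sec:STP}

The following proposition is a discrete counterpart of the inequalities underlying variational hypocoercivity \cite{AAMN,CLW,EL}. It requires small energy errors, but no closeness of the leapfrog orbit to an exact one.

\begin{proposition}\label{prop:STP}
There exist absolute constants $\Delta\in(0,1/4]$ and $c,C,N_0>0$ with the following property. Let $N\ge N_0$ be a power of two, $T=Nh$, $1\le p\le d$, $ph^2L\sqrt d\le c$ and $\Good\subset\En_{3N}(\Delta)$. Then, for all measurable $f$ with $|f|\le1$,
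\[
\Var_\mu(f)\ \le\ C\Bigl(1+\frac1{mT^2}\Bigr)\bigl(\OV(f)^2+\chi^2\bigr)\;,\qquad\text{where $\chi^2=N^4\bigl(e^{-p}+\Prob(\Good^c)\bigr)$.}
\]
\end{proposition}

Each $X_n$ has a density, so by dominated convergence it suffices to consider $f\in C_c^\infty$. We write $\|\cdot\|$ for the norms of $L^2(\mu)$ and $L^2(\Prob)$. With $\Gen=\tr\nabla^2-\nabla U\cdot\nabla$, decompose
\[
f=g+r\;,\qquad g=(1-T^2\Gen)^{-1}f\;,\qquad r=-T^2\Gen g\;,
\]
and set
\[
\alpha=\|r\|\;,\qquad\beta=T\|\nabla g\|\;,\qquad\Lambda=\alpha+\beta+\chi\;,\qquad\vartheta=(h^2L\sqrt d)^{1/2}\;.
\]
By elliptic regularity, $g\in C^2$. Convexity of $U$ gives the gradient bound $|\nabla e^{t\Gen}f|\le(2t)^{-1/2}$, see \cite{BGL}. This bound and the integrated Bochner formula yield
\begin{equation}\label{eq:bochner}
|g|\le1\;,\qquad|\nabla g|\le\frac2T\;,\qquad\int\bigl(|\nabla^2g|_F^2+\nabla g\cdot\nabla^2U\nabla g\bigr)d\mu\ \le\ \|\Gen g\|^2=\frac{\alpha^2}{T^4}\;.
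\end{equation}
Along the orbit, define
\[
\delta_n=g(X_{n+1})-g(X_n)\;,\quad D_n=\delta_n-\delta_{n-1}\;,\quad w_n=\tfrac12(\delta_n+\delta_{n-1})\;,\quad r_n=r(X_n)\;.
\]
We first estimate these quantities at $n=0$.

\begin{lemma}\label{lem:onestep}
If $1\le p\le d$ and $ph^2L\sqrt d\le c_0$, then
\begin{gather}
\beta-C\Lambda/N\ \le\ N\|\delta_0\|\ \le\ C\Lambda\;,\qquad N^2\|D_0\|\ \le\ C\Lambda\;,\label{eq:os1}\\
\bigl\|N^2\,\E[D_0\mid X_0]+r_0\bigr\|\ \le\ C\bigl(\|f(X_1)-f(X_0)\|+\chi+(\vartheta+N^{-1})\Lambda\bigr)\;.\label{eq:os2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_{E,s}$ and $\|\cdot\|_{P,s}$ be the $L^2$ norms of $Q^E_s$ and $Q^P_s$. For $s\le s_0$ and bounded $F$, Lemma~\ref{lem:prox} bounds each of $\|F\|_{E,s}$ and $\|F\|_{P,s}$ by $C$ times the other plus $Ce^{-p/2}\sup|F|$. With \eqref{eq:proxP}, \eqref{eq:bochner} and $e^{-p/2}\le\chi/N^2$, this gives
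\begin{equation}\label{eq:increments}
\|\delta_0\|\le C\Lambda/N\qquad\text{and}\qquad h\,\|\nabla g(X_{\pm1})-\nabla g(X_0)\|\le C\Lambda/N^2\;.
\end{equation}

Given $X_0$, the points $X_{\pm1}=X_0-s_0\nabla U(X_0)\pm hV_0$ are Gaussian. Bessel's inequality and integration by parts show
\[
\E[\delta_0^2\mid X_0]\ \ge\ \bigl|\E[\delta_0V_0\mid X_0]\bigr|^2\ =\ h^2\bigl|\E[\nabla g(X_1)\mid X_0]\bigr|^2\;.
\]
Together with \eqref{eq:increments}, this proves the lower bound on $\|\delta_0\|$. The Gaussian Poincar\'e inequality gives
\begin{equation}\label{eq:Dfluct}
\bigl\|D_0-\E[D_0\mid X_0]\bigr\|\ \le\ h\,\|\nabla g(X_1)-\nabla g(X_{-1})\|\ \le\ C\Lambda/N^2\;.
\end{equation}

For the conditional mean, let $Y_s=X_0-s\nabla U(X_0)+\sqrt2B_s$ with an independent Brownian motion $(B_s)$. It\^o's formula yields
\[
\E[D_0\mid X_0]\ =\ 2\,\E[g(Y_{s_0})-g(X_0)\mid X_0]\ =\ 2\int_0^{s_0}\E\bigl[\Gen g(Y_s)+J(X_0,Y_s)\mid X_0\bigr]ds\;,
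\]
where $J(x,y)=(\nabla U(y)-\nabla U(x))\cdot\nabla g(y)$. Since $2s_0N^2=T^2$,
\begin{equation}\label{eq:Dmean}
\bigl\|N^2\,\E[D_0\mid X_0]+r_0\bigr\|\ \le\ \sup_{0<s\le s_0}\Bigl(\|r(y)-r(x)\|_{E,s}+T^2\|J\|_{E,s}\Bigr)\;.
\end{equation}
By Lemma~\ref{lem:prox} and the monotonicity in \eqref{eq:proxP}, the first term is at most $C\|r(y)-r(x)\|_{P,s_0}+C\chi$. This norm is at most $2\alpha$. It is also at most $C\|r_1-r_0\|+C\chi$, again by the lemma. Hence
\begin{equation}\label{eq:rincr}
\|r(y)-r(x)\|_{E,s}\ \le\ C\min\bigl(\alpha,\ \|f(X_1)-f(X_0)\|+\Lambda/N\bigr)+C\chi\;.
\end{equation}

It remains to show that $T^2\|J\|_{E,s}\le C(\vartheta\alpha+\chi)$. Let $S=\{|y-x|\le C'h\sqrt d\}$ for a large absolute constant $C'$. Under $Q^E_s$, by \eqref{eq:subgauss}, $S^c$ has probability at most $e^{-2d}$, and $|y-x|$ has $L^4$ norm at most $Ch\sqrt d$. Using $|J|\le2L|y-x|/T$ on $S^c$ and Lemma~\ref{lem:prox} on $S$, we get
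\[
T^2\|J\|_{E,s}\ \le\ CT^2\|J\ind_S\|_{P,s}+CTLh\sqrt d\,e^{-p/2}\ \le\ CT^2\|J\ind_S\|_{P,s}+C\chi\;.
\]
Let $\bar v=\E[\nabla g(X)\mid W]$. By \eqref{eq:proxP} and \eqref{eq:bochner}, $\|\nabla g(X)-\bar v\|\le h\alpha/T^2$, and likewise for $X'$. Split
\[
J(X,X')\ =\ \bigl(\nabla U(X')-\nabla U(X)\bigr)\cdot\bar v\ +\ \bigl(\nabla U(X')-\nabla U(X)\bigr)\cdot\bigl(\nabla g(X')-\bar v\bigr)\;.
\]
On $S$, the second summand has norm at most $Ch^2L\sqrt d\,\alpha/T^2$. To the first we apply the Poincar\'e inequality conditionally on $W$. Since $(\nabla^2U)^2\le L\nabla^2U$, its norm is at most
\[
h\,\|\nabla^2U(X)\bar v\|\ \le\ h\,\|\nabla^2U\nabla g\|+hL\,\|\nabla g(X)-\bar v\|\ \le\ (h\sqrt L+h^2L)\,\alpha/T^2\;.
\]
This proves the bound on $J$. Inserting it and \eqref{eq:rincr} into \eqref{eq:Dmean} gives \eqref{eq:os2} and, with \eqref{eq:Dfluct}, the bound on $\|D_0\|$.
\end{proof}

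\begin{proof}[Proof of Proposition~\ref{prop:STP}]
We first move the estimates along the orbit. Let $0\le n\le3N$. Reversing the initial velocity shows that $H(Z_{-n})-H(Z_0)$ has the same law as $H(Z_n)-H(Z_0)$. With \eqref{eq:cov2}, this gives $\Prob(Z_{-n}\notin\Good)\le(1+e)\Prob(\Good^c)$. By \eqref{eq:cov},
\[
\E[\ind_\Good F(Z_n)]\ =\ \E\bigl[\ind_{Z_{-n}\in\Good}\,e^{H(Z_0)-H(Z_{-n})}F(Z_0)\bigr]\;,
\]
and so, for bounded $F$,
\begin{equation}\label{eq:transport}
\bigl|\E[\ind_\Good F(Z_n)]-\E F(Z_0)\bigr|\ \le\ 2\Delta\,\E|F(Z_0)|+4\,\Prob(\Good^c)\sup|F|\;.
\end{equation}
Note that $\delta_n,D_n,w_n,r_n$ are functions of $Z_n$ bounded by $4$, and that $\Prob(\Good^c)\le\chi^2/N^4$.

Write $\OV=\OV(f)$ and $\tilde f_n=f(X_n)-\bar f$. Applying \eqref{eq:transport} to $(f(X_{n+1})-f(X_n))^2$ and averaging over $N\le n\le2N-2$ shows
\begin{equation}\label{eq:fincr}
\|f(X_1)-f(X_0)\|\ \le\ C(\OV+\chi)\;.
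\end{equation}
By \eqref{eq:V}, there are deterministic indices $n_0$ in the first and $n_1$ in the last quarter of $\{N,\dots,2N-1\}$ with $\E[\ind_\Good\tilde f_{n_i}^2]\le4\OV^2$.

Let $\sum'$ denote the sum over $n_0\le n\le n_1$ with weight $1/2$ at both ends. The sequence $r_n-\tilde f_n=\bar f-g(X_n)$ has increments $-\delta_n$. Summation by parts therefore gives the pathwise identity
\begin{equation}\label{eq:identity}
\sum_{n=n_0}^{n_1-1}\delta_n^2-\sideset{}{'}\sum r_nD_n\ =\ -\sideset{}{'}\sum\tilde f_nD_n-\Bigl[(r_n-\tilde f_n)w_n\Bigr]_{n=n_0}^{n=n_1}\;.
\end{equation}
We multiply by $\ind_\Good$ and take expectations.

By Lemma~\ref{lem:onestep}, \eqref{eq:transport} and \eqref{eq:fincr}, the left hand side contributes at least
\[
\frac{n_1-n_0}{N^2}\Bigl(\alpha^2+\beta^2-C\Lambda(\OV+\chi)-C(\Delta+\vartheta+N^{-1})\Lambda^2\Bigr)\;.
\]
On the right hand side, \eqref{eq:os1} and \eqref{eq:transport} give $\|\ind_\Good D_n\|\le C\Lambda/N^2$ and $\|\ind_\Good w_n\|\le C\Lambda/N$. By the Cauchy--Schwarz inequality, the terms containing $\tilde f_n$ contribute at most $C\Lambda\OV/N$. As $w_0$ is odd in $V_0$, we have $\E[r_0w_0]=0$, and \eqref{eq:transport} yields
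\[
\bigl|\E[\ind_\Good r_nw_n]\bigr|\ \le\ C(\Delta\Lambda^2+\chi^2)/N\;.
\]
Since $n_1-n_0\ge N/2$ and $\Lambda^2\le3(\alpha^2+\beta^2+\chi\Lambda)$, we conclude that
\[
\Lambda^2\ \le\ C\Lambda(\OV+\chi)+C(\Delta+\vartheta+N^{-1})\Lambda^2\;.
\]
For small $\Delta$ and $c$ and large $N_0$, the last term is at most $\Lambda^2/2$, and so $\Lambda\le C(\OV+\chi)$. Finally, \eqref{eq:poincare} applied to $g$ gives $\Var_\mu(f)^{1/2}\le\alpha+\beta/(T\sqrt m)$.
\end{proof}

\subsection{Energy Errors}\label{sec:energy}

Parts (i) and (ii) of the next lemma rest on one-step estimates of the kind found in \cite{WSC,CGJ}, extended along the orbit by a stopping argument as in \cite{Bal}. We include short proofs. Part (iii) applies \eqref{eq:convex} once more, now to bound the total force along the orbit.

\begin{lemma}\label{lem:energy}
For every $\Delta\in(0,1]$ there is $c>0$ with the following property. Let $1\le p\le d$, $n\ge1$ and $nh\le T$. Suppose that $ph^2L\sqrt d\le c$ and that one of the following holds:
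\begin{itemize}
\item[(i)] $pThL\sqrt d\le c$;
\item[(ii)] $pTh^2L_H\sqrt d\le c$;
\item[(iii)] $\frac12I_d\le\Cov\le I_d$, $T\le1$ and $ph\sqrt L\,d^{3/2}\le c$.
\end{itemize}
Then $\Prob(\En_n(\Delta))\ge1-Cne^{-p}$.
\end{lemma}

\begin{proof}
We may assume $d\ge2$. Let $G_i=\nabla U(X_i)$ and
\[
\tau(x,y)\ =\ U(y)-U(x)-\tfrac12(y-x)\cdot\bigl(\nabla U(x)+\nabla U(y)\bigr)\;.
\]
A direct computation from \eqref{eq:leapfrog} shows
\begin{equation}\label{eq:energy}
H(Z_k)-H(Z_0)\ =\ \sum_{i=0}^{k-1}\tau(X_i,X_{i+1})+\frac{h^2}8\bigl(|G_k|^2-|G_0|^2\bigr)\;.
\end{equation}

\emph{Step 1: One step in equilibrium.}
Let $\bar G=\E|G_0|\le\sqrt{Ld}$. We claim that, outside a set $\mathcal B$ of initial points of probability at most $Ce^{-p}$,
\begin{gather}
|G_i|\le C\sqrt{Ld}\quad\text{and}\quad\bigl||G_i|^2-\bar G^2\bigr|\le CpL\sqrt d\qquad\text{for $i=0,1$,}\label{eq:B1}\\
|\tau(X_0,X_1)|\ \le\ Cp\sqrt d\,\min(h^2L,\,h^3L_H)\;,\label{eq:B2}\\
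|V_0|\le3\sqrt d\qquad\text{and, in case (iii),}\qquad|X_0|\le Cp\sqrt d\;.\label{eq:B3}
\end{gather}
Gaussian concentration and Borell's lemma \cite{BGVV} give \eqref{eq:B3}.

For \eqref{eq:B1} we follow \cite{LST20}. The Brascamp--Lieb inequality, applied to $U+t|x|^2$ with $t\downarrow0$, shows that $\Var\varphi(G_0)\le L\,\E|\nabla\varphi(G_0)|^2$. By the resulting exponential concentration \cite{BGL}, $||G_0|-\bar G|\le Cp\sqrt L$ with probability at least $1-Ce^{-p}$. Together with \eqref{eq:subgauss}, this proves \eqref{eq:B1} for $i=0$. The case $i=1$ follows from Lemma~\ref{lem:prox}, as both marginals of $Q^P_{s_0}$ are $\mu$.

By the same lemma, it suffices to prove \eqref{eq:B2} under $Q^G_{s_0}$. There the difference of the two points is $h\xi$, with $\xi\sim\gamma_d$ independent of their midpoint $z$. Fix $z$ and let $F(\xi)=\tau(z-h\xi/2,z+h\xi/2)$. This function is odd, and
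\[
\nabla F(\xi)=-\frac{h^2}4A(\xi)\xi\;,\qquad A(\xi)=\nabla^2U(z+h\xi/2)-\nabla^2U(z-h\xi/2)\;.
\]
For scalar or vector-valued $\varphi$, \eqref{eq:pisier} implies $\|\varphi-\E\varphi\|_{L^p}\le C\sqrt p\,\bigl\||\nabla\varphi|_F\bigr\|_{L^p}$. As $|A(\xi)\xi|\le L|\xi|$, we get $\|F\|_{L^p}\le Ch^2L\sqrt{pd}$.

If $L_H<\infty$, then by the symmetry of $\nabla^3U$, the Jacobian of $\xi\mapsto A(\xi)\xi$ has Frobenius norm at most $2hL_H|\xi|$. Integration by parts shows $|\E A(\xi)\xi|\le h\sup|\nabla\tr\nabla^2U|\le hL_H\sqrt d$. Applying the $L^p$ bound first to $A(\xi)\xi$ and then to $F$ gives $\|F\|_{L^p}\le Cph^3L_H\sqrt d$. Markov's inequality now yields \eqref{eq:B2}.

\emph{Step 2: The whole orbit.}
We show that, for $1\le k\le n$,
\begin{equation}\label{eq:implication}
Z_0,\dots,Z_{k-1}\notin\mathcal B\quad\Longrightarrow\quad|H(Z_k)-H(Z_0)|\le\Delta\;.
\end{equation}
This suffices: if $\En_n(\Delta)$ fails, the first visit to $\mathcal B$ occurs before time $n$ and at an energy error of at most $\Delta$. By \eqref{eq:cov2}, this has probability at most $en\,\Prob(\mathcal B)$.

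By \eqref{eq:B1}, the last term of \eqref{eq:energy} is at most $Cph^2L\sqrt d$ in absolute value. In cases (i) and (ii), summing \eqref{eq:B2} proves \eqref{eq:implication}.

In case (iii), convexity gives $2|\tau(x,y)|\le(y-x)\cdot(\nabla U(y)-\nabla U(x))$. We have $|P_i|\le C\sqrt d$ for $i<k$ and $|G_i|\le C\sqrt{Ld}$ for $i\le k$. Summing by parts with $P_{i-1}-P_i=hG_i$,
\begin{align}
2\sum_{i=0}^{k-1}|\tau(X_i,X_{i+1})|\ &\le\ h\bigl(P_{k-1}\cdot G_k-P_0\cdot G_0\bigr)+h^2\sum_{i=1}^{k-1}|G_i|^2\nonumber\\
&\le\ Ch\sqrt{Ld}\,\Bigl(\sqrt d+h\sum_{i=1}^{k-1}|G_i|\Bigr)\;.\label{eq:tausum}
\end{align}

Next, $K$ contains the centered ball of radius $1/7$. Otherwise $K$ would miss a half-space $\{x\cdot u\ge1/7\}$ with $|u|=1$. The law of $x\cdot u$ is log-concave and centered with variance at least $1/2$, so it gives mass at least $1/e$ to $[0,\infty)$ and has density at most $\sqrt2$, see \cite{BGVV}. The half-space would have mass at least $1/e-\sqrt2/7>e^{-2}$, contradicting \eqref{eq:K}.

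Maximizing \eqref{eq:convex} over $z$ in this ball gives $|G_i|\le7(G_i\cdot X_i+4d)$. A second summation by parts and \eqref{eq:B3} show
\[
h\sum_{i=1}^{k-1}G_i\cdot X_i\ =\ P_0\cdot X_0-P_{k-1}\cdot X_{k-1}+h\sum_{i=0}^{k-2}|P_i|^2\ \le\ Cpd\;.
\]
Hence $h\sum_{i=1}^{k-1}|G_i|\le Cpd$, and \eqref{eq:tausum} is at most $Cph\sqrt L\,d^{3/2}$. This proves \eqref{eq:implication}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:mixing} and Corollary~\ref{cor:iso}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $b$ be as in Theorem~\ref{thm:orbit}, and $\Delta,N_0$ as in Proposition~\ref{prop:STP}. Choose $c$ smaller than $\Delta$, than $(b/(6N_0))^2$ and than the constants $c$ in these two results. Below, $c',C'$ denote further constants depending only on $\theta$.

Let $N$ be the largest power of two with $3Nh\le b\sigma$. By \eqref{eq:scales} and \eqref{eq:hyp1}, $\sigma/h\ge c^{-1/2}$. Thus $N\ge N_0$, $2N\le2^{k_{\max}}$, and $T=Nh$ satisfies $b\sigma/6\le T\le\sigma\le m^{-1/2}$.

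Let $\Good$ be the event that $\En_{3N}(\Delta)$ holds and that no index orbit in $\{0,\dots,3N\}$ has the U-turn property. Theorem~\ref{thm:orbit}, \eqref{eq:hyp2} and $p\le cd$ give $\Prob(\Good^c)\le C'Ne^{-p}$.

By reversibility, the density of $\nu\pi_{\NUTS}^n$ with respect to $\mu$ is $f_n=\pi_{\NUTS}^nf_0$, where $f_0=d\nu/d\mu$. In particular, $0\le f_n\le M$. Lemma~\ref{lem:red} and Proposition~\ref{prop:STP}, applied to $f_n/M$, yield
\[
\Var_\mu(f_{n+1})\ \le\ (1-c'm\sigma^2)\Var_\mu(f_n)+C'M^2N^5e^{-p}\;.
\]
We iterate, using $\Var_\mu(f_0)\le M$ and $N^5/(m\sigma^2)\le(h\sqrt m)^{-7}$, and obtain
\[
4\TV(\nu\pi_{\NUTS}^n,\mu)^2\ \le\ \Var_\mu(f_n)\ \le\ Me^{-c'm\sigma^2n}+C'M^2(h\sqrt m)^{-7}e^{-p}\;.
\]
For large $C$, the last term is at most $\eps^2$ by \eqref{eq:hyp1}. The term before it is at most $\eps^2$ once $n\ge2(c'm\sigma^2)^{-1}\log(M/\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
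We apply Theorem~\ref{thm:mixing} with $\theta=0$. Here $1/2\le\sigma^2\le1$, while $m$ is bounded below by \eqref{eq:KLS}. Since $L\ge1$ by \eqref{eq:scales}, each term in the minimum in \eqref{eq:step} is at least $L^{1/2}d^{1/4}$. Hence \eqref{eq:hyp1} holds for large $C_1,C_2$ and small $c$.

The three terms correspond to cases (iii), (i) and (ii) of Lemma~\ref{lem:energy}. We apply that lemma with $T=1$, with $2p$ in place of $p$, and with $\Delta$ equal to the constant in \eqref{eq:hyp2}. It bounds the failure probability by $Ch^{-1}e^{-2p}\le e^{-p}$, which is \eqref{eq:hyp2}.
\end{proof}

\end{document}
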